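\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\textup{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bfe}{\mathbf e}
\newcommand{\Jcr}{\mathcal J_{cr}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[Balanced products and $6j$-symbols for the SL(2,$\C$) group]
{Balanced products, the elliptic hypergeometric function
and $6j$-symbols for the SL(2,$\C$) group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Derkachov, Sarkissian and Spiridonov
stating that the elliptic hypergeometric $V$-function degenerates, through the
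$6j$-symbols of the Faddeev modular double, to the $6j$-symbols of $SL(2,\C)$.
The balancing condition makes the hyperbolic integrand an elementary function
times two balanced $q$-products. One application of Taylor's formula to such
products gives both the limit of the integrand and an integrable majorant.
The same majorant allows us to reach the complex level from the elliptic one
in a single limit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $6j$-symbols, which compare two ways of decomposing a triple tensor product
of representations, are a traditional source of special functions of
hypergeometric type. For the principal series of $SL(2,\C)$ they were found by
Ismagilov \cite{Ism} and, by another method, by Derkachov and Spiridonov
\cite{DS}. Their main ingredient is a bilateral series $\Jcr$ of Mellin--Barnes
integrals. For the Faddeev modular double \cite{Fad} the same role is played by
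a hyperbolic hypergeometric integral $J_h$, as shown by Ponsot and Teschner
\cite{PT}. Above both stands Spiridonov's elliptic hypergeometric function $V$
\cite{Spi}.

Derkachov, Sarkissian and Spiridonov \cite{DSS} connected these objects by a
chain of three limits, $V\to I_h\to J_h\to\Jcr$, where $I_h$ is the general
hyperbolic analogue of $V$. Each arrow has its own asymptotic analysis. The first
rests on the uniform estimates of Rains \cite{Rains}, and the second was studied
by van de Bult, Rains and Stokman \cite{BRS}. The third uses the $b\to\ii$
asymptotics of the hyperbolic gamma function $S_b$, which appeared in \cite{BMS}
and was proved in \cite{SS} with the help of the $q$-gamma function with complex
base and the Dedekind $\eta$-function. This asymptotics is uniform on compact
sets. Since the domain of summation and integration is unbounded, a complete
proof also needs a bound for the tails. Uniform bounds for ratios of hyperbolic
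gamma functions were recently developed in \cite{BSS} for a related degeneration,
which leads to integrals over the complex plane.

In this paper we prove the degeneration theorem of \cite{DSS}, tails included,
without the integral $I_h$ and without the asymptotics of an individual
$S_b$-function. We keep all factors of the integrand together. After
multiplication by four sines they form balanced $q$-products, whose logarithms
have no terms of order zero or one in the parameters. The second order terms are
bounded by a telescoping series, and this one estimate supplies both hypotheses
of the dominated convergence theorem. The elliptic integrand differs from the
hyperbolic one by a bounded factor tending to $1$, so it needs no new majorant.

Several ingredients are borrowed. The evaluation of balanced products by gamma
functions is classical \cite[\S12.13]{WW}, and termwise limits of $q$-products are
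familiar from the theory of the $q$-gamma function \cite[Appendix B]{Koo}. The
cutting of the contour into pieces of unit length is taken from \cite{SS}. At the
elliptic level we use a modular transformation due to Felder and Varchenko
\cite{FV} (see also \cite{Nar}), which was applied to hyperbolic limits in
\cite{vDS,Rains}. Its proof takes a few lines and is included in Appendix~A.
The proof of the theorem quotes only the basic properties of the gamma functions
involved and Jacobi's transformation of the theta function.

In the last section we deduce the difference equations and a symmetry of $\Jcr$.
The other topics of \cite{DSS}, the limit $b\to0$ and the six-parameter integral
$E_h$, are not considered here.

\section{Complex $6j$-symbols and their hyperbolic and elliptic analogues}

For $x\in\C$ and $n\in\Z$, we use the complex gamma function in two
normalizations,
$$
\bG(x,n)=\frac{\Gamma(\frac{n+\ii x}{2})}{\Gamma(1+\frac{n-\ii x}{2})},
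\qquad G(x,n)=e^{\frac{\pi\ii}{2}n^2}\bG(x,n).
$$
Its poles are the pairs $(x,n)=(\ii(j+k),k-j)$ with $j,k\in\Z_{\ge0}$, and
\begin{equation}\label{Gprop}
G(x,n)\,G(-x-2\ii,-n)=1,\qquad G(x-2\ii,n)=\tfrac14(x^2+n^2)\,G(x,n).
\end{equation}
Let $s_a,t_a\in\C$ and $n_a,m_a\in\Z$, $a=1,\dots,4$, satisfy
$\sum(s_a+t_a)=-4\ii$ and $\sum(n_a+m_a)=0$. The function of interest is
\begin{equation}\label{Jcr}
\Jcr=\frac1{4\pi}\sum_{N\in\Z}\int_{L_N}\prod_{a=1}^4
\bG(s_a-y,n_a-N)\,\bG(t_a+y,m_a+N)\,dy .
\end{equation}
Here $L_N$ is the real line, oriented from left to right, with a bounded detour
which leaves the poles of the factors $\bG(s_a-y,n_a-N)$ below and the poles of
the other factors above. For large $|N|$ we take $L_N=\R$. Such contours exist
when none of the pairs $(s_a+t_c,n_a+m_c)$ is a pole of $\bG$, which we always
assume. Absolute convergence of \eqref{Jcr} will follow from the proof.

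A $6j$-symbol for the unitary principal series depends on six pairs
$\ba_j=(\sigma_j,N_j/2)$, $j=1,\dots,4$, and $\bc_j=(\rho_j,M_j/2)$, $j=1,2$, with
real $\sigma_j,\rho_j$ and integer $N_j,M_j$. We put $\bfe=(-\ii,0)$ and
\begin{equation}\label{labels}
\begin{aligned}
(s_{1,2},n_{1,2})&=\bc_2\mp\bc_1+\ba_4-\ba_2, &
(s_3,n_3)&=0,\quad (s_4,n_4)=2\bc_2,\\
(t_{1,2},m_{1,2})&=\bfe-\bc_2+\ba_2\mp\ba_1, &
(t_{3,4},m_{3,4})&=\bfe-\bc_2-\ba_4\mp\ba_3,\\
(x_1,A_1)&=\bfe+\ba_1-\ba_2+\bc_2, & (x_2,A_2)&=\bfe+\ba_2-\ba_3+\bc_1,\\
(x_3,A_3)&=\bfe-\ba_3-\ba_4+\bc_2, & (x_4,A_4)&=\bfe+\ba_1+\ba_4+\bc_1,
\end{aligned}
\end{equation}
where all second components are required to be integers. In the normalization
of \cite{DSS}, the symbol is
\begin{equation}\label{6jC}
\{6j\}_{\C}=(-1)^{M_2-N_2+N_4}\,\pi^3\,
\frac{\bG(x_1,A_1)\bG(x_2,A_2)}{\bG(x_3,A_3)\bG(x_4,A_4)}\,\Jcr .
\end{equation}
To obtain the expression written there, one moves each $L_N$ to a horizontal line
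in the strip $0<\im y<1$, where the integrand is $O(|y|^{-4})$ by Stirling's
formula, and changes the signs of $y$ and $N$.

We pass to the hyperbolic level. Throughout the paper, $\delta>0$ is small and
$$
b=\ii+\delta,\quad Q=b+b^{-1},\quad
\ve_\pm=\mp2\pi\ii\, b^{\pm1}Q=4\pi\delta+O(\delta^2),\quad q_\pm=e^{-\ve_\pm}.
$$
With $(x;q)_\infty=\prod_{k\ge0}(1-xq^k)$, the hyperbolic gamma function is
\begin{equation}\label{Sb}
S_b(u)=e^{-\frac{\pi\ii}{2}\left((u-\frac Q2)^2-\frac{b^2+b^{-2}}{12}\right)}\gamma(u),
\qquad
\gamma(u)=\frac{(q_-e^{2\pi\ii u/b};q_-)_\infty}{(e^{2\pi\ii bu};q_+)_\infty}.
\end{equation}
It has poles at $-jb-k/b$ and zeros at $Q+jb+k/b$, $j,k\in\Z_{\ge0}$, and
satisfies the standard relations \cite{Rui}
\begin{equation}\label{Sprop}
\begin{gathered}
S_b(u)S_b(Q-u)=1,\qquad S_b(Q/2)=1,\\
\frac{\gamma(u+b^{\pm1})}{\gamma(u)}=1-e^{2\pi\ii b^{\pm1}u},\qquad
\frac{S_b(u+b^{\pm1})}{S_b(u)}=2\sin\pi b^{\pm1}u .
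\end{gathered}
\end{equation}
In particular, the following function is elementary:
\begin{equation}\label{Delta}
\Delta(z):=S_b(Q-z)S_b(Q+z)=-4\sin(\pi bz)\sin(\pi z/b).
\end{equation}
For parameters obeying the balancing condition $\sum_{a=1}^4(\mu_a+\nu_a)=2Q$,
we set
$$
J_h(\underline\mu;\underline\nu)=\int_{\mathcal C}I(z)\,\frac{dz}{\ii},\qquad
I(z)=\prod_{a=1}^4S_b(\mu_a-z)S_b(\nu_a+z).
$$
The contour $\mathcal C$ is the upward imaginary axis with a bounded detour,
which leaves the poles of $S_b(\mu_a-z)$ on the right and those of $S_b(\nu_a+z)$
on the left. After the shift of the integration variable made in \cite{DSS}, the
Ponsot--Teschner symbol reads
\begin{equation}\label{6jb}
\{6j\}_b=\frac{S_b(\alpha_s+\alpha_2-\alpha_1)S_b(\alpha_1+\alpha_t-\alpha_4)}
{S_b(\alpha_t+\alpha_2-\alpha_3)S_b(\alpha_3+\alpha_s-\alpha_4)}\,
\Delta(Q-2\alpha_t)\;\ii J_h(\underline\mu;\underline\nu),
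\end{equation}
where
\begin{equation}\label{munu}
\begin{aligned}
\mu_1&=\alpha_s+\alpha_t+\alpha_2+\alpha_4-2Q,\qquad & \nu_1&=Q-\alpha_s+\alpha_1-\alpha_2,\\
\mu_2&=\alpha_s-\alpha_t+\alpha_2+\alpha_4-Q, & \nu_2&=2Q-\alpha_s-\alpha_1-\alpha_2,\\
\mu_3&=0, & \nu_3&=Q-\alpha_s+\alpha_3-\alpha_4,\\
\mu_4&=2\alpha_s-Q, & \nu_4&=2Q-\alpha_s-\alpha_3-\alpha_4.
\end{aligned}
\end{equation}
The factor $\Delta(Q-2\alpha_t)$ is the Plancherel density $|S_b(2\alpha_t)|^2$,
continued analytically from $b>0$ and $\alpha_t\in Q/2+\ii\R$.

Finally, for $|p|,|q|<1$ and $\prod_{a=1}^8g_a=p^2q^2$, the $V$-function is
\begin{gather*}
V(\underline g;p,q)=\frac{(p;p)_\infty(q;q)_\infty}{4\pi\ii}\oint
\frac{\prod_{a=1}^8\Gamma(g_ax;p,q)\Gamma(g_a/x;p,q)}
{\Gamma(x^2;p,q)\Gamma(x^{-2};p,q)}\frac{dx}{x},\\
\Gamma(x;p,q)=\prod_{j,k\ge0}\frac{1-x^{-1}p^{j+1}q^{k+1}}{1-xp^jq^k}.
\end{gather*}
The contour is the unit circle, deformed if necessary so that the points
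$g_ap^jq^k$ lie inside and their reciprocals outside. For $v>0$ we put
\begin{gather*}
p=e^{-2\pi vb},\quad q=e^{-2\pi v/b},\quad
g_a=\ii e^{-2\pi v\mu_a},\quad g_{a+4}=-\ii e^{-2\pi v\nu_a},\\
V_v(\underline\mu;\underline\nu)
=\frac{e^{-\pi Q/4v}}{v\,(p;p)_\infty(q;q)_\infty}\,V(\underline g;p,q).
\end{gather*}

For a quantity $u$ depending on $\delta$, we write
$$
u\simeq(x,n)\qquad\text{if}\qquad u=\ii(n+x\delta)+o(\delta),\quad\delta\to0^+.
$$
This relation is additive, $b^{\pm1}\simeq(-\ii,\pm1)$, and $Q/2\simeq\bfe$.
Only boundedly many poles $-jb-k/b$ of $S_b$ come within a distance $O(\delta)$ of
the imaginary axis, and they correspond to poles of $\bG$:
\begin{equation}\label{poles}
-jb-k/b\simeq(\ii(j+k),k-j).
\end{equation}

\begin{theorem}
Let $\mu_a\simeq(s_a,n_a)$, $\nu_a\simeq(t_a,m_a)$ and
$\sum_{a=1}^4(\mu_a+\nu_a)=2Q$. Then
\begin{gather}
\lim_{v\to0^+}V_v(\underline\mu;\underline\nu)=J_h(\underline\mu;\underline\nu)
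\quad\text{for each sufficiently small }\delta,\label{T1}\\
\lim_{\delta\to0^+}(4\pi\delta)^3J_h(\underline\mu;\underline\nu)
=e^{\frac{\pi\ii}{2}\sum_a(n_a^2+m_a^2)}\Jcr .\label{T2}
\end{gather}
Relation \eqref{T2} remains true if $J_h$ is replaced by $V_v$ with any
$v=v(\delta)\in(0,\delta^2]$. Furthermore, if $\alpha_j\simeq\bfe-\ba_j$ for
$j=1,2,3$, $\alpha_4\simeq\bfe+\ba_4$, $\alpha_t\simeq\bfe-\bc_1$ and
$\alpha_s\simeq\bfe+\bc_2$, then
\begin{equation}\label{T3}
\lim_{\delta\to0^+}\delta\,\{6j\}_b
=\ii\,(-1)^{M_2-N_2+N_4}e^{\frac{\pi\ii}{2}F}\,
\frac{M_1^2+4\rho_1^2}{16\pi^4}\,\{6j\}_{\C},
\end{equation}
where $F=A_1^2+A_2^2-A_3^2-A_4^2+\sum_a(n_a^2+m_a^2)$ in the notation
\eqref{labels}.
\end{theorem}

The integer $F$ is even and agrees modulo $4$ with the one in \cite{DSS}. The
formula printed there has $1/\ii$ in place of $\ii(-1)^{M_2-N_2+N_4}$. With the
orientations and the normalization \eqref{6jC} fixed above, this overall sign comes
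out as in \eqref{T3}. The case when $n_a$, $m_a$ and $N$ all lie in $\Z+\frac12$
reduces to the stated one by the translation $z\to z+\ii/2$.

\section{Balanced products}

The analytic content of the $b\to\ii$ limit is the following elementary
statement.

\begin{lemma}
Let $q=e^{-\ve}$ with $0<|\ve|\le2\re\ve$, and let $q^c=e^{-\ve c}$. Put
$$
P(X)=\prod_{a=1}^r\frac{(Xq^{d_a};q)_\infty}{(Xq^{c_a};q)_\infty},
\qquad \sum_{a=1}^rc_a=\sum_{a=1}^rd_a,\qquad |c_a|,|d_a|\le M.
$$
Then, with $K$ and the $O$-constant depending only on $r$ and $M$,
\begin{equation}\label{P1}
P(X)=\exp O\Big(\frac{|\ve|}{|1-X|}\Big)
\qquad\text{for}\quad |X|\le1,\quad |1-X|\ge K|\ve|.
\end{equation}
If $\ve\to0$, $c_a\to c_a^0\notin\Z_{\le0}$ and $d_a\to d_a^0$, then
\begin{equation}\label{P2}
P(1)\to\prod_{a=1}^r\frac{\Gamma(c_a^0)}{\Gamma(d_a^0)}.
\end{equation}
\end{lemma}

\begin{proof}
Set $D_k=|1-X|+1-|q|^k$. We have $1-|q|^k\le|1-Xq^k|$ and
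$$
|1-q^k|\le|\ve|\int_0^k|q|^t\,dt\le2(1-|q|^k).
$$
Hence $|1-X|\le|1-Xq^k|+|1-q^k|\le3|1-Xq^k|$, and so $|1-Xq^k|\ge D_k/4$.
Since $K|\ve|\le|1-X|\le2$, a large $K$ makes $\ve$ small and ensures
$|1-Xq^{k+c}|\ge D_k/8$ for $|c|\le M$. In this disc
$\varphi_k(c)=\log(1-Xq^{k+c})$ is therefore holomorphic, and
$$
|\varphi_k''(c)|=\frac{|\ve^2Xq^{k+c}|}{|1-Xq^{k+c}|^2}
\le C\,\frac{|\ve|^2|q|^k}{D_k^2}
\le 8C|\ve|\Big(\frac1{D_k}-\frac1{D_{k+1}}\Big).
$$
The last step uses $\frac14|\ve||q|^k\le D_{k+1}-D_k\le|\ve|\le D_k$.
The logarithm of the $k$th factor of $P(X)$ is
$\sum_a(\varphi_k(d_a)-\varphi_k(c_a))$. In its Taylor expansion the constant and
linear terms cancel, so it is $O(\max|\varphi_k''|)$. The sum of these bounds
over $k$ telescopes to $O(|\ve|/D_0)$, which is \eqref{P1}.

For a fixed integer $L>K$, we write
$$
P(1)=P(q^L)\prod_{k=0}^{L-1}\prod_{a=1}^r\frac{1-q^{k+d_a}}{1-q^{k+c_a}}.
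$$
As $\ve\to0$, the finite product tends to $\prod_a(d_a^0)_L/(c_a^0)_L$, where
$(c)_L=c(c+1)\cdots(c+L-1)$, while $P(q^L)=\exp O(1/L)$ by \eqref{P1}. Letting
$L\to\infty$ and using Euler's formula $\Gamma(c)=\lim L!\,L^{c-1}/(c)_L$, we
obtain \eqref{P2}.
\end{proof}

We apply the lemma to products of the form
\begin{equation}\label{W}
W(z)=\prod_{a=1}^rS_b(\mu_a-z)S_b(\nu_a+z),\qquad\sum_{a=1}^r(\mu_a+\nu_a)=rQ,
\end{equation}
where $\mu_a\simeq(s_a,n_a)$ and $\nu_a\simeq(t_a,m_a)$ with $n_a,m_a\in\Z$, so that
$\sum(n_a+m_a)=0$. From now on, constants may depend on these families of
parameters, but not on $\delta$, $v$ or $z$. Define $c_a,c_a',d_a,d_a'$ by
$$
\nu_a=c_aQ-m_a/b=c_a'Q+m_ab,\qquad Q-\mu_a=d_aQ+n_a/b=d_a'Q-n_ab .
$$
Then $\sum c_a=\sum d_a$ and $\sum c_a'=\sum d_a'$. As $\delta\to0^+$, the numbers
$c_a,c_a'$ tend to $\frac12(\ii t_a\pm m_a)$, and $d_a,d_a'$ tend to
$1-\frac12(\ii s_a\pm n_a)$. We write $S_b(\mu_a-z)=1/S_b(Q-\mu_a+z)$ and
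substitute \eqref{Sb}. By the condition in \eqref{W}, the variable $z$ drops out
of the Gaussian factors, and with $X_\pm=e^{2\pi\ii b^{\pm1}z}$ we find
\begin{equation}\label{WP}
W(z)=e^{\frac{\pi\ii}{2}\sum_a((Q-\mu_a)^2-\nu_a^2)}
\prod_{a=1}^r\frac{(X_+q_+^{d_a};q_+)_\infty}{(X_+q_+^{c_a};q_+)_\infty}\,
\prod_{a=1}^r\frac{(X_-q_-^{1-c_a'};q_-)_\infty}{(X_-q_-^{1-d_a'};q_-)_\infty}.
\end{equation}
Both products are of the type considered in the lemma. This has two consequences.

\smallskip
\emph{The limit.} For fixed $N\in\Z$ and $\delta\to0^+$,
\begin{equation}\label{W1}
W(\ii(N+y\delta))\to\prod_{a=1}^rG(s_a-y,n_a-N)\,G(t_a+y,m_a+N),
\end{equation}
locally uniformly in $y\in\C$ away from the poles of the factors on the right.

Indeed, \eqref{WP} and \eqref{P2} give
$W(0)\to\prod_aG(t_a,m_a)/G(-s_a-2\ii,-n_a)$ if none of the Euler gamma functions
involved is singular. By \eqref{Gprop}, this is \eqref{W1} for $y=N=0$. Absorbing
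$z$ into the parameters, we get \eqref{W1} for all $y$ outside a discrete set.
The convergence is locally uniform there, because $y$ may be replaced by any
$y(\delta)\to y$. Near an exceptional point which is not a pole of any factor, the
left-hand side is holomorphic in a fixed disc by \eqref{poles}, and Cauchy's
formula extends the convergence to that point.

\smallskip
\emph{The bound.} Write a point of the imaginary axis as $z=\ii(N+y\delta)$ with
$N\in\Z$ and $|y\delta|\le\frac12$, and put $\lambda=\sqrt{N^2+y^2}$. There are
constants $C$ and $\lambda_0$ such that, for all small $\delta$,
\begin{equation}\label{W2}
|\Delta(z)|\ge\delta^2\lambda^2,\qquad |W(z)|\le C
\qquad\text{for}\quad\lambda\ge\lambda_0 .
\end{equation}

To see this, let $w=N+y\delta$, so that $|w|\ge|N|/2$. The number $b^{\pm1}z$
differs by at most $\delta^2|w|$ from $\mp w+\ii\delta w$, whose distance to $\Z$
is $\delta\sqrt{y^2+w^2}$. Since
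$|\sin\pi\zeta|\ge2\operatorname{dist}(\zeta,\Z)$ for all $\zeta\in\C$, we have
$|\sin\pi b^{\pm1}z|\ge\delta\lambda/2$, which is the first inequality. For the
second one, the symmetry $z\to-z$, $\mu_a\leftrightarrow\nu_a$ allows us to assume
$w\ge0$. Then $|X_\pm|\le1$, and considering the cases $|X_\pm|\le\frac14$ and
$|X_\pm|>\frac14$ we obtain
$$
|1-X_\pm|=2|X_\pm|^{1/2}\,|\sin\pi b^{\pm1}z|\ge\tfrac12\min(1,\delta\lambda).
$$
This exceeds $K|\ve_\pm|$ for large $\lambda$ and small $\delta$, so \eqref{P1}
bounds both products in \eqref{WP}.

\section{The $b\to\ii$ reduction}

We now prove \eqref{T2}. By \eqref{Delta}, the function $W=I\Delta^2$ is a product
\eqref{W} with $r=6$: the four additional parameters are all equal to $Q$, which
brings the total to $2Q+4Q=6Q$. For $z\simeq(y,N)$, expansion of the sines and
\eqref{Gprop} give
\begin{equation}\label{Dlim}
\frac{\Delta(z)}{(4\pi\delta)^2}\to\frac{y^2+N^2}{4}=G(-y-2\ii,-N)\,G(y-2\ii,N).
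\end{equation}
Thus the four additional factors in \eqref{W1} cancel when we divide by $\Delta^2$.
For the function $f_\delta(y,N)=(4\pi\delta)^4I(\ii(N+y\delta))$, it follows that
\begin{equation}\label{flim}
f_\delta(y,N)\to e^{\frac{\pi\ii}{2}\sum_a(n_a^2+m_a^2)}
\prod_{a=1}^4\bG(s_a-y,n_a-N)\,\bG(t_a+y,m_a+N),
\end{equation}
locally uniformly away from the poles of the factors and from $y=\pm\ii N$.
The phase does not depend on $N$, because $8N^2+2N\sum(m_a-n_a)=8N^2+4N\sum m_a$
is divisible by $4$. Moreover, \eqref{W2} gives
\begin{equation}\label{fbound}
|f_\delta(y,N)|\le\frac{C}{(N^2+y^2)^2},
\qquad y\in\R,\quad|y|\le\frac1{2\delta},\quad N^2+y^2\ge\lambda_0^2 .
\end{equation}

We choose the contours $L_N$ so that they avoid $\pm\ii N$, and enlarge $\lambda_0$
so that all detours lie in the region $N^2+|y|^2<\lambda_0^2$. The arcs
$z=\ii(N+y\delta)$, $y\in L_N$, $|\re y|\le1/2\delta$, join into one contour. By
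\eqref{poles}, for small $\delta$ it separates the poles of $I(z)$ in the required
way, and we take it as $\mathcal C$. Then
\begin{equation}\label{slice}
(4\pi\delta)^3J_h=\frac1{4\pi}\sum_{N\in\Z}\;
\int_{y\in L_N,\ |\re y|\le1/2\delta}f_\delta(y,N)\,dy .
\end{equation}
On the finitely many compact arcs with $N^2+|y|^2\le\lambda_0^2$, the convergence
\eqref{flim} is uniform. On the rest, the majorant \eqref{fbound} has a finite sum
of integrals. Dominated convergence proves \eqref{T2}, together with the absolute
convergence of $J_h$ and $\Jcr$.

Relation \eqref{T3} follows from the same formulas. Under the assumed scaling, the
parameters \eqref{munu} correspond to the pairs $(s_a,n_a)$, $(t_a,m_a)$ in
\eqref{labels}. These are admissible, since $\im(s_a+t_c)=-1$. In the ratio of
$S_b$-functions in \eqref{6jb}, the arguments of the numerator and of the
denominator have equal sums. By the reflection formula this ratio is a product
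$W(0)$ with $r=2$. Since $\im x_j=-1$, no pole is met, and by \eqref{W1} it tends to
$$
\frac{G(x_1,A_1)\,G(x_2,A_2)}{G(x_3,A_3)\,G(x_4,A_4)}.
$$
Next, $Q-2\alpha_t\simeq(2\rho_1,M_1)$, so that
$(4\pi\delta)^{-2}\Delta(Q-2\alpha_t)\to(M_1^2+4\rho_1^2)/4$ by \eqref{Dlim}.
Multiplying these two limits by \eqref{T2} and by $\ii/4\pi$, and comparing with
\eqref{6jC}, we obtain \eqref{T3}.

\section{Reduction of the $V$-function}

Let $\Gamma_\pm(u)=\Gamma(\pm e^{-2\pi vu};p,q)$, $\hat u=u-Q/2$ and
$H(u)=\frac13\hat u^3-\frac1{12}(b^2+b^{-2})\hat u$. The modular transformation of
the elliptic gamma function, proved in Appendix~A, gives the exact relations
\begin{equation}\label{mod}
\Gamma_+(u)=e^{-\frac{\pi\hat u}{6v}+\pi vH(u)}S_b(u)E_+(u),\qquad
\Gamma_-(u)=e^{\frac{\pi\hat u}{12v}+\pi vH(u)}E_-(u).
\end{equation}
Here
$$
E_\pm(u)=\prod_m\frac{\gamma(u+\ii m/v)}{\gamma(Q-u+\ii m/v)},
$$
with $m=1,2,\dots$ for $E_+$ and $m=\frac12,\frac32,\dots$ for $E_-$.

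After the substitution $x=-\ii e^{2\pi vz}$, the integrand of $V$ becomes
$$
\frac{\prod_{a=1}^4\Gamma_+(\mu_a-z)\Gamma_+(\nu_a+z)\Gamma_-(\mu_a+z)\Gamma_-(\nu_a-z)}
{\Gamma_-(2z)\Gamma_-(-2z)}.
$$
We insert \eqref{mod} and use $\sum(\hat\mu_a+\hat\nu_a)=-2Q$. The terms of order
$1/v$ in the exponent add up to
$\frac{\pi Q}{v}(\frac13-\frac16+\frac1{12})=\frac{\pi Q}{4v}$. Since
$H(u+z)+H(u-z)=2H(u)+2\hat uz^2$, the $H$-terms add up to a bounded quantity $h$
which does not depend on $z$. So the integrand equals
$e^{\pi Q/4v}I(z)\mathcal E(z)$, where
$$
\mathcal E(z)=e^{\pi vh}\,
\frac{\prod_{a=1}^4E_+(\mu_a-z)E_+(\nu_a+z)E_-(\mu_a+z)E_-(\nu_a-z)}
{E_-(2z)E_-(-2z)}.
$$
The part $\mathcal C_v$ of $\mathcal C$ with $|\im z|\le1/4v$ is mapped onto the
lower unit semicircle with a detour near $-\ii$. For small $v$, this arc and its
image under the symmetry $x\to1/x$ form an admissible contour for $V$, and the two
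halves contribute equally. Therefore
\begin{equation}\label{VJ}
V_v=\int_{\mathcal C_v}I(z)\,\mathcal E(z)\,\frac{dz}{\ii}.
\end{equation}

It remains to estimate $\mathcal E$ on $\mathcal C_v$ as $v\to0^+$, where $\delta$
may be fixed or vary subject to $\delta\ge\sqrt v$. For bounded $\re u$ and
$\im u\ge0$ we have $|e^{2\pi\ii b^{\pm1}u}|\le Ce^{-\pi\delta\im u}$, and also
$1-|q_\pm|\ge\delta$. In the numerator of $\mathcal E$, the arguments of the $m$th
$\gamma$-factors have imaginary parts at least $(m-\frac14)/v-O(1)$. Summing
geometric series, we see that the logarithm of the numerator is
$$
O(\delta^{-1}e^{-\pi\delta/4v})=O(v^{-1/2}e^{-\pi/(4\sqrt v)})=o(1).
$$
For the denominator, \eqref{Sprop} gives
$$
\frac1{E_-(2z)E_-(-2z)}=\prod_{m=\frac12,\frac32,\dots}\ \prod_{u=\ii m/v\pm2z}
(1-e^{2\pi\ii bu})(1-e^{2\pi\ii u/b}).
$$
The moduli of all exponentials in this product have the sum
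$O(e^{-2\pi\delta(1/4v-|\im z|)})$. Consequently $\mathcal E$ is uniformly bounded
on $\mathcal C_v$, and it tends to $1$ uniformly for bounded $z$.

For fixed $\delta$, the function $I$ is integrable on $\mathcal C$, so dominated
convergence in \eqref{VJ} gives \eqref{T1}. For $v\le\delta^2$, formula \eqref{VJ}
shows that $(4\pi\delta)^3V_v$ is the right-hand side of \eqref{slice} with
$f_\delta$ multiplied by $\mathcal E$ and by the indicator function of
$\mathcal C_v$. This affects neither \eqref{flim} nor \eqref{fbound}, so the limit
is the same. The theorem is proved.

\section{Difference equations and a symmetry transformation}

We briefly show how the theorem carries known identities for $J_h$ over to $\Jcr$,
recovering the corresponding results of \cite{DSS}. The parameters are taken to be
generic. With $\omega=b^{\pm1}$ and $[u]=\sin\pi\omega u$, the hyperbolic form of
the elliptic hypergeometric equation is \cite{BRS,DSS}
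\begin{multline*}
\frac{[\mu_2-\mu_4-\omega][\mu_4-\mu_2]}{[\mu_2-\mu_3][\mu_3-\mu_2-\omega]}
\prod_{k=1}^4\frac{[\mu_3+\nu_k-\omega]}{[\mu_4+\nu_k]}\\
\times\Big(\frac{[\mu_3-\mu_4-\omega]}{[\mu_2-\mu_4]}
J_h(\mu_2+\omega,\mu_3-\omega)-J_h\Big)+(2\leftrightarrow3)+J_h=0,
\end{multline*}
where only the shifted arguments are displayed. For $u\simeq(x,n)$ we have
$[u]=\pm\pi\ii\delta(-1)^n(\ii x\pm n)+o(\delta)$. The signs cancel in the first
line, and the sign of the ratio in the second line cancels the change of the phase
in \eqref{T2}. Putting $\beta_k=\frac12(\ii s_k\pm n_k)$ and
$\tau_k=\frac12(\ii t_k\pm m_k)$, we obtain two difference-recurrence relations,
\begin{multline*}
\frac{(\beta_2-\beta_4-1)(\beta_4-\beta_2)}{(\beta_2-\beta_3)(\beta_3-\beta_2-1)}
\prod_{k=1}^4\frac{\beta_3+\tau_k-1}{\beta_4+\tau_k}\\
\times\Big(\frac{\beta_3-\beta_4-1}{\beta_2-\beta_4}
\Jcr(s_2-\ii,n_2\pm1,s_3+\ii,n_3\mp1)-\Jcr\Big)\\
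+(2\leftrightarrow3)+\Jcr=0 .
\end{multline*}

Similarly, with $\xi=Q-\mu_1-\mu_2-\nu_1-\nu_2$, one has \cite{BRS}
\begin{multline*}
J_h(\underline\mu;\underline\nu)=\prod_{j,k=1}^2S_b(\mu_j+\nu_k)
\prod_{j,k=3}^4S_b(\mu_j+\nu_k)\\
\times J_h(\mu_1+\xi,\mu_2+\xi,\mu_3,\mu_4;\nu_1,\nu_2,\nu_3-\xi,\nu_4-\xi).
\end{multline*}
The arguments of the eight $S_b$-factors add up to $4Q$, so these factors form a
product $W(0)$ with $r=4$. By \eqref{W1} and \eqref{T2}, the identity remains true
when each parameter is replaced by the corresponding pair, $S_b$ by $G$, and $J_h$
by the right-hand side of \eqref{T2}.

\appendix

\section{Proof of the modular transformation}

Relations \eqref{mod} are a form of \cite[Theorem 4.1]{FV}, and we follow the
periodicity argument of that paper. For $\re\omega>0$ and
$\theta(x;p)=(x;p)_\infty(p/x;p)_\infty$, Jacobi's transformation reads
\begin{multline*}
\theta(e^{-2\pi vu};e^{-2\pi v\omega})
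=e^{-\frac{\pi}{6v\omega}+\frac{\pi v}{\omega}(u^2-\omega u+\frac{\omega^2}{6})}
\;2\sin\frac{\pi u}{\omega}\\
\times\prod_{m\ge1}\big(1-e^{\frac{2\pi\ii}{\omega}(u+\frac{\ii m}{v})}\big)
\big(1-e^{\frac{2\pi\ii}{\omega}(-u+\frac{\ii m}{v})}\big).
\end{multline*}
Take $\omega=b^{\pm1}$. Under the shift $u\to u+1/\omega$, the function
$\Gamma_+(u)$ is multiplied by the left-hand side of this formula. We have
$H(u+1/\omega)-H(u)=(u^2-\omega u+\omega^2/6)/\omega$. Hence, by \eqref{Sprop}, the
exponential, $S_b$ and $E_+$ in the first relation \eqref{mod} are multiplied,
respectively, by the exponential, the doubled sine and the product on the
right-hand side. Both sides of that relation have poles at $-jb-k/b+\ii l/v$ and
zeros at $Q+jb+k/b+\ii l/v$, where $j,k\in\Z_{\ge0}$ and $l\in\Z$, counted with
multiplicity. Their ratio is therefore an entire function with periods $b$ and
$1/b$. It is constant because $b^2\notin\R$, and it equals $1$ at $u=Q/2$.

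Since $\Gamma(x;p,q)\Gamma(-x;p,q)=\Gamma(x^2;p^2,q^2)$, the second relation is
obtained by dividing the first one, written for $2v$, by the same relation written
for $v$.

\end{document}
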